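# Constrained Coalitional Games: Convex Worths and the Complexity of Five Solution Concepts

Claude

*Autonomous unpublished manuscript*

## Abstract

A constrained game is obtained from a transferable-utility game by restricting payoffs with mixed-integer linear inequalities. Greco, Malizia, Palopoli, and Scarcello determined the complexity of the core and the bargaining set of these games. They left open the kernel, the nucleolus, the Shapley value, and the case of convex worth functions.

This paper addresses these questions. All of their lower bounds for constrained games are shown to hold for the single convex worth function $v(S)=|S|-1$. With Kalai's excess function, membership in the kernel is $\Pi_3^P$-complete and membership in the nucleolus is $\text{co-NP}^{\rm PP}$-complete. Recognizing Shapley NTU values is $\text{NP}^{\rm PP}$-hard, and complete for this class under randomized reductions. These lower bounds hold for the same worth function.

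## 1. Introduction

A coalitional game specifies what each group of agents can obtain on its own, and a solution concept selects the payoff distributions regarded as stable or fair. With transferable utility (TU), a coalition may divide its worth in any way. Regulations and indivisibilities often rule this out, and lead to games with non-transferable utility (NTU).

### 1.1 Constraints and Complexity

Greco, Malizia, Palopoli, and Scarcello (2010) describe NTU games by a TU game together with mixed-integer linear constraints. Their main result places the membership and non-emptiness problems for the core and the bargaining set between co-NP and $\Sigma_3^P$. The lower bounds use cohesive worth functions that evaluate Boolean formulae. The authors ask what happens for monotone, superadditive, or convex worth functions, and they ask for the complexity of the kernel, the nucleolus, and the Shapley value.

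The closest later results that we know concern TU games. For compactly specified TU games, recognizing the kernel and the nucleolus is $\Delta_2^P$-complete (Greco et al., 2011, 2014), while computing the Shapley value was already known to be #P-hard (Deng & Papadimitriou, 1994). Convex TU games are much better behaved. Their core is non-empty (Shapley, 1971), and it equals the bargaining set (Maschler, Peleg, & Shapley, 1972). One might hope that some of this simplicity survives the addition of constraints.

**Example 1.1.** Each player gains one unit from a facility that costs one unit to build. The worth function is
$$v_0(S)=|S|-1\quad(S\neq\varnothing),\qquad v_0(\varnothing)=0 .$$
It is symmetric, monotone, and convex, hence superadditive. Its core consists of all divisions of the cost into non-negative shares, and its nucleolus and Shapley value divide the cost equally. Suppose now that a regulator caps the total payoff of some groups of at most three players. We shall see that recognizing the nucleolus becomes $\text{co-NP}^{\rm PP}$-complete. ◁

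### 1.2 Contribution and Organization

▶ We prove the lower bounds of Greco et al. (2010) for constrained games with the worth function fixed to $v_0$. Thus monotonicity, superadditivity, and convexity do not help.

▶ We determine the complexity of the kernel. It is $\Delta_2^P$-complete for caps, $\Pi_2^P$-complete for real constraints, and $\Pi_3^P$-complete for mixed-integer constraints.

▶ We determine the complexity of the nucleolus and, up to randomized reductions, of the Shapley NTU value. Neither problem is in the polynomial hierarchy unless the hierarchy collapses.

Section 2 gives the definitions, and Section 3 develops the structural properties that we need. Section 4 states and proves the main theorem. Section 5 discusses what remains open.

## 2. Constrained Games and Their Solution Concepts

We follow the definitions of Greco et al. (2010). Let $\langle N,v\rangle$ be a TU game, let $n=|N|$, and write $x(S)=\sum_{i\in S}x_i$. Let $\mathtt{LC}$ be a finite set of non-strict rational linear inequalities over *player variables* $x_i$ and *auxiliary variables*, each declared real or integer. Let $P[S]$ be the projection of its solution set on the variables of the players in $S$. The *constrained game* has consequences
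$$V(S)=\{y\in P[S]\mid y(S)\le v(S)\}.$$
We call $y(S)\le v(S)$ the *budget* of $S$.

A vector $x$ is *individually rational* if $x_i\ge\max V(\{i\})$ for all $i$, where $\max\varnothing=-\infty$. An individually rational $x\in V(N)$ is an *imputation* if no vector in $V(N)$ is strictly larger in every coordinate.

**Core.** A coalition $S$ *blocks* $x$ via $y\in V(S)$ if $y_k>x_k$ for all $k\in S$. The core $\mathscr C$ is the set of unblocked imputations.

**Bargaining set.** Such a pair $(y,S)$ is an *objection* of any $i\in S$ against any $j\notin S$. A *counterobjection* is a pair $(\zeta,T)$ with $j\in T$, $i\notin T$, and $\zeta\in V(T)$, such that $\zeta\ge y$ on $T\cap S$ and $\zeta\ge x$ on $T\setminus S$. The bargaining set $\mathscr B$ is the set of imputations at which every objection has a counterobjection.

**Nucleolus.** We use the excess function of Kalai (1975),
$$e(S,x)=\sup\{t\mid (x_i+t/|S|)_{i\in S}\in V(S)\},\qquad \sup\varnothing=-\infty .$$
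Let $\theta(x)$ list the excesses of the non-empty coalitions in non-increasing order, and let $\prec$ be the lexicographic order. The nucleolus $\mathscr N$ is the set of imputations at which $\theta$ is lexicographically least.

**Kernel.** A *transfer* from $j$ to $i$ is a vector $d$ with $d_i\ge0$, $d_j\le0$, and all other entries zero. It is *justified* at $x$ if, for all $0<\lambda<1$, the vector $x+\lambda d$ is an individually rational member of $V(N)$ and $\theta(x+\lambda d)\prec\theta(x)$. The kernel $\mathscr K$ is the set of imputations with no justified transfer.

**Shapley value.** For a TU game $w$, let $\varphi_i(w)$ be the expected marginal contribution of $i$ to its predecessors in a uniformly random order. For $\lambda\ge0$, put $v_\lambda(S)=\sup\{\sum_{i\in S}\lambda_iy_i\mid y\in V(S)\}$. A vector $x\in V(N)$ is a *Shapley NTU value* if, for some strictly positive $\lambda$, all the numbers $v_\lambda(S)$ are finite and $\lambda_ix_i=\varphi_i(v_\lambda)$ for every $i$.

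## 3. A Closer Look at Constrained Games

### 3.1 Cap Systems

A *cap system* consists of inequalities $x(A)\le b$, with $\varnothing\ne A\subseteq N$, over real player variables only. A cap is *inside* $S$ if $A\subseteq S$.

**Lemma 3.1.** *For a cap system, $V(S)$ is defined by the budget of $S$ and the caps inside $S$. Consequently,*
$$e(S,x)=\min\Big\{v(S)-x(S),\ \min_{(A,b):\,A\subseteq S}\ \frac{|S|}{|A|}\,(b-x(A))\Big\}.$$
*Moreover, $S$ blocks $x\in V(N)$ if and only if $x(S)<v(S)$ and no cap inside $S$ is tight at $x$.*

*Proof.* All the other caps can be satisfied by giving sufficiently negative payoffs to the players outside $S$. The remaining claims follow directly. □

Cap systems therefore define classical NTU games, with closed, convex, and comprehensive consequences, on which $e$ is continuous and monotone. For general constraints $e$ need not satisfy Kalai's axioms. The definitions of Section 2 still make sense there, and we use them unchanged.

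### 3.2 Polyhedral Structure

Assume that $v$ is computable in polynomial time. A number, vector, or inequality is *short* if its encoding length is bounded by a fixed polynomial in the input size. A set in a space of polynomial dimension is *short* if it is a Boolean combination of finitely many short linear inequalities. Their number may be exponential.

**Lemma 3.2.**

1. *A non-empty short set contains a short point, and a projection of a short set is short.*
2. *If $V(S)\ne\varnothing$, its convex hull is generated by finitely many short points and short rays.*
3. *Some short box $B$ contains all individually rational vectors of $V(N)$. These vectors form a short set, and so do the imputations.*
4. *Each set $\{(y,t)\mid y\in B,\ t\le e(S,y)\}$ is closed and short. In particular, $e(S,\cdot)$ is upper semicontinuous on $B$.*

*Proof.* A rational polyhedron is defined by short inequalities if and only if it is generated by short points and rays (Schrijver, 1986, Theorem 10.2). A short set is a finite union of relative interiors of such polyhedra, namely of cells of its hyperplane arrangement. Each relative interior contains a short point, and it projects onto the relative interior of the projected polyhedron. This proves (1).

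We next recall the standard decomposition of a short mixed-integer system. Scale the generating rays of its relaxation to short integer vectors. By Carathéodory's theorem, each solution is a convex combination of short points plus $\sum_j\mu_jr_j$, with polynomially many rays $r_j$ and $\mu_j\ge0$. Subtracting $\sum_j\lfloor\mu_j\rfloor r_j$ gives a solution whose norm is below a short bound. The solutions within that bound form a finite union of short polytopes, one for each value of the integer variables. This gives (2).

By (2), $\max V(\{i\})$ is short when $V(\{i\})\ne\varnothing$. If $V(\{i\})=\varnothing$, every $x\in V(N)$ has $x_i>v(\{i\})$. Together with the budget of $N$, these lower bounds give $B$. After adding $x\in B$ to the system, all rays have zero $x$-part, so $V(N)\cap B$ is short. A vector that dominates an individually rational vector is itself individually rational. Hence one more projection describes the imputations, and (3) follows.

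For (4), consider the system saying that $y\in B$, that $t\le v(S)-y(S)$, and that some solution of $\mathtt{LC}$ pays $y_i+t/|S|$ to each $i\in S$. Its rays have zero $y$-part and non-positive $t$-part. Subtracting them preserves $y$ and does not decrease $t$. The set in (4) is therefore a finite union of short polytopes, extended in the direction of decreasing $t$. □

It follows that any comparison of $e(S,y)$ with $e(T,y)$, or with a short number, defines a short subset of $B$.

### 3.3 Justified Transfers

Fix an imputation $x$. A transfer $d$ is *feasible* if $x+\lambda d$ is an individually rational member of $V(N)$ for all small $\lambda>0$. By Lemma 3.2(4), for each $S$ the value $e(S,x+\lambda d)$ is then above, below, or equal to $e(S,x)$ for all small $\lambda>0$. We call $S$ *rising*, *falling*, or *steady*, respectively. The next criterion is in the spirit of Kohlberg (1971).

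**Lemma 3.3.** *An imputation $x$ is outside $\mathscr K$ if and only if some feasible transfer has a falling coalition $S$ such that $e(T,x)<e(S,x)$ for every rising $T$.*

*Proof.* Fix a feasible $d$. If all coalitions are steady, $\theta$ does not change. Otherwise let $h$ be the largest excess at $x$ of a coalition that is not steady. By upper semicontinuity, $h$ is finite, and excesses below $h$ stay below $h$ for small $\lambda$.

If a coalition of excess $h$ rises, $\theta$ keeps all its entries above $h$ and acquires another one, so it increases lexicographically. If none rises, the entries above $h$ are unchanged and fewer entries equal $h$, so $\theta$ decreases. Thus a positive multiple of $d$ is justified exactly in the second case. □

## 4. Complexity Analysis

### 4.1 Setup and Problems Analyzed

The input is a constrained game whose worth function is computable in polynomial time. The CHECK problems also receive a rational vector, and ask whether it belongs to the given solution concept. The NONEMPTINESS problems ask whether the concept is non-empty.

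| Problem | No integer variables | Arbitrary constraints |
|---|---|---|
| CORE-CHECK | co-NP | $\mathrm D^P$ |
| BARGAININGSET-CHECK | $\Pi_2^P$ | $\Pi_2^P$ |
| CORE-NONEMPTINESS | $\Sigma_2^P$ | $\Sigma_2^P$ |
| BARGAININGSET-NONEMPTINESS | $\Sigma_3^P$ | $\Sigma_3^P$ |
| KERNEL-CHECK | $\Pi_2^P$ | $\Pi_3^P$ |
| NUCLEOLUS-CHECK | $\text{co-NP}^{\rm PP}$ | $\text{co-NP}^{\rm PP}$ |
| SHAPLEY-CHECK | $\text{NP}^{\rm PP}$ (∗) | $\text{NP}^{\rm PP}$ (∗) |

Figure 1: Complexity of constrained games.

**Theorem 4.1.** *Each problem in Figure 1 is hard for the indicated class under polynomial-time many-one reductions, even when $v=v_0$. Each belongs to that class, except that in the entries marked (∗) the upper bound is $\mathrm{MA}^{\rm PP}$.*

*For cap systems,* KERNEL-CHECK *is $\Delta_2^P$-complete. This lower bound, and those in the first column for* CORE-CHECK, BARGAININGSET-CHECK, CORE-NONEMPTINESS, *and* NUCLEOLUS-CHECK, *hold with $v=v_0$ and caps on at most three players each.*

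The inclusion $\mathrm{MA}\subseteq\mathrm{AM}$ relativizes, so SHAPLEY-CHECK is $\text{NP}^{\rm PP}$-complete under randomized many-one reductions. The upper bounds in the first four rows are due to Greco et al. (2010, Theorems 5.7 and 5.9–5.11). Everything else is proved below.

### 4.2 Hardness Results (on One Convex Worth Function)

All player variables in this section are real. We may use the worth function $Mv_0$ for a short $M>0$, because all five concepts commute with dividing every payoff by $M$. In a cap system with non-negative right-hand sides, individual rationality then means $x\ge0$. If the system contains the cap $x_z\le0$, every non-negative vector of $V(N)$ is an imputation.

We use a standard encoding of circuits by graphs.

**Lemma 4.2.** *From a Boolean circuit $\Phi$ one can construct in polynomial time a graph $(U,E)$, an integer $k\ge3$, and a family of subsets of $U$, called blocks, with the following properties.*

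1. *Each input $W$ has two adjacent literal vertices $[W]$ and $[\neg W]$. Literal vertices of different inputs are not adjacent.*
2. *Independent sets have at most $k$ vertices. Those of size $k$, called solutions, contain one literal vertex of each input, and thereby correspond bijectively to the satisfying assignments.*
3. *The blocks cover $U$, and the solutions are exactly the sets that meet each block in one vertex.*

*Proof.* Assume that the output is a gate. Create two literal vertices for every wire. Create one vertex for every row of the truth table of every gate, keeping only rows with output 1 at the output gate.

The two literal vertices of a wire form a block, and so do the rows of a gate. Let $k$ be the number of these blocks, which partition $U$. For each gate and each of its wires $W$, add two further blocks: $[W]$ with the rows having $W=0$, and $[\neg W]$ with the rows having $W=1$. Join two vertices when they share a block. An independent set of size $k$ chooses consistent values and rows for all wires and gates, which proves the claims. □

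Write $\bar r$ for the literal vertex complementary to $r$. For an assignment $\alpha$ to some inputs, let $D(\alpha)$ be the independent set of their literal vertices that $\alpha$ makes false. The solutions avoiding $D(\alpha)$ correspond to the satisfying extensions of $\alpha$.

#### 4.2.1 Core and Bargaining Set

From Greco et al. (2010) we take the idea of encoding the outer quantifier in the payoffs of complementary players, and the inner quantifiers in objections and counterobjections. Here the formula must be evaluated by the constraints.

**Theorem 4.3.** *For $v_0$ and cap systems,* CORE-CHECK *is co-NP-hard and* CORE-NONEMPTINESS *is $\Sigma_2^P$-hard. For $v_0$ and arbitrary constraints,* CORE-CHECK *is $\mathrm D^P$-hard.*

*Proof.* Consider $\exists\mathbf X\,\forall\mathbf Y\,\neg\Phi$, with $|\mathbf X|=\ell$. The players are the vertices in $U$, a player $z$, and a player $s_r$ for each $\mathbf X$-literal $r$. Put $\delta=1/(k+2\ell-1)$, $\rho=1-\delta$, and $\varepsilon=\delta/(\ell+1)$. The caps are
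$$x_z\le0,\qquad x_u+x_z\le\rho\ \ (u\in U),\qquad x_u+x_w\le2\rho\ \ (uw\in E),$$
$$x_{s_r}+x_r\le2\rho+\varepsilon,\qquad x_{s_r}+x_{s_{\bar r}}+x_z\le2\rho+\varepsilon\qquad(r\text{ an }\mathbf X\text{-literal}).$$

For an assignment $\alpha$ to $\mathbf X$, let $x^\alpha$ pay $0$ to $z$, pay $\rho+\varepsilon$ to each $s_r$ with $r\in D(\alpha)$, and pay $\rho$ to everyone else. It satisfies the caps, and $x^\alpha(N)=(n-1)\rho+\ell\varepsilon\le n-1$. So it is an imputation.

Suppose that $S$ blocks $x^\alpha$. By Lemma 3.1, $z\notin S$ and $S\cap U$ is independent. Also $|S|\rho<|S|-1$, so $|S|\ge k+2\ell$. Hence $S$ consists of all the players $s_r$ and a solution. This solution avoids $D(\alpha)$, because the cap on $\{s_r,r\}$ is tight for $r\in D(\alpha)$. Thus $x^\alpha\in\mathscr C$ if $\alpha$ has no satisfying extension.

Conversely, let $x$ be any imputation. Then $x_u\le\rho$ on $U$, and at most one of $s_r,s_{\bar r}$ receives $\rho+\varepsilon$ or more. Choose $\alpha$ such that $x_{s_r}<\rho+\varepsilon$ for every $r\notin D(\alpha)$. If a solution avoids $D(\alpha)$, let $S$ consist of this solution and all the players $s_r$. No cap inside $S$ is tight, and
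$$x(S)\le|S|\rho+\ell\varepsilon=|S|-1-\delta+\ell\varepsilon<v_0(S).$$
So $S$ blocks $x$. Hence $\mathscr C\ne\varnothing$ if and only if the sentence is true.

For $\ell=0$, the vector $x^\varnothing$ is in $\mathscr C$ if and only if $\Phi$ is unsatisfiable. For $\mathrm D^P$-hardness, add inequalities over fresh auxiliary 0/1 variables that are solvable exactly when a second formula is satisfiable, as in Theorem 5.2 of Greco et al. (2010). □

**Theorem 4.4.** *For $v_0$,* BARGAININGSET-CHECK *is $\Pi_2^P$-hard on cap systems, and* BARGAININGSET-NONEMPTINESS *is $\Sigma_3^P$-hard without integer or auxiliary variables.*

*Proof.* Consider $\exists\mathbf X\,\forall\mathbf Y\,\exists\mathbf Z\,\Phi$. The players are $U$, a set $G$ of $m=|U|$ further players, and two players $a,z$. Put $\kappa=m+k-3/2$ and $\eta=1/(2(m+k))$. For all $g\in G$, edges $uw$, $\mathbf X$-literals $r$, and $\mathbf Y$-literals $p$, impose:

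- (B1) $x_z\le0$, $\ x_a\le\kappa$, and $x_i\le\eta$ for $i\in U\cup G$;
- (B2) $x_g+x_z\le0$;
- (B3) $x_g+x_u+x_w\le\eta/2$;
- (B4) $x_g+x_r\le\eta$;
- (B5) $x_p+x_{\bar p}\le0$ and $x_a+x_p\le\kappa$;
- (B6) $x_z\le x_a-\kappa$ and $x_z\le x_r+x_{\bar r}-\eta/2$.

Only (B6) is not made of caps, and it can always be met by lowering $x_z$. So it does not affect $V(S)$ when $z\notin S$.

Let $x^\alpha$ pay $\kappa$ to $a$, pay $\eta/2$ to the members of $D(\alpha)$, and pay $0$ to everyone else. This vector satisfies (B1)–(B6) and the budget of $N$. It follows that $\max V(\{i\})=0$ for all $i$, including $z$, and that $x^\alpha$ is an imputation.

(⇐) Suppose that $\alpha$ witnesses the sentence, and let $(y,S)$ be an objection of $i$ against $j$ to $x^\alpha$. By (B1), $a,z\notin S$. If $j\ne a$, the restriction of $x^\alpha$ to $\{j,z\}$ is a counterobjection.

Let $j=a$. By (B5), $S$ contains no complementary $\mathbf Y$-literals. So some assignment $\beta$ to $\mathbf Y$ has all the $\mathbf Y$-literals of $S$ in $D(\beta)$. Take a solution $I$ avoiding $D(\alpha)\cup D(\beta)$, and put $T=(\{a\}\cup G\cup I)\setminus\{i\}$. Let $\zeta$ equal $y$ on $T\cap S$ and $x^\alpha$ elsewhere on $T$.

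The caps (B1) hold. A cap (B4) inside $T$ holds because either both its members are in $S$, or one of them receives $0$. A cap (B5) inside $T$ holds because the $\mathbf Y$-literals of $I$ are outside $S$ and receive $0$. No other cap is inside $T$. Finally,
$$\zeta(T)\le\kappa+(m+k)\eta=m+k-1\le v_0(T).$$
Thus $(\zeta,T)$ is a counterobjection, and $x^\alpha\in\mathscr B$.

(⇒) Suppose that the sentence is false, and let $x$ be any imputation. The constraints force $x_z=x_g=x_p=0$ and $x_a=\kappa$. By (B6), some $\alpha$ has $x_r>0$ for all $r\in D(\alpha)$. Choose $\beta$ such that no solution avoids $D(\alpha)\cup D(\beta)$. Paying $\eta$ to each member of $S=G\cup D(\beta)$ is an objection of some $g_0\in G$ against $a$.

Assume that $(\zeta,T)$ counters it. Then $\zeta\ge0$ and $\zeta_a\ge\kappa$, so the budget gives $|T|\ge m+k>|U|+2$. Hence $T$ contains some $g\in G$, and $\zeta_g\ge\eta$. Now (B2) excludes $z$ from $T$, (B3) makes $T\cap U$ independent, (B4) excludes $D(\alpha)$, and (B5) excludes $D(\beta)$. Therefore $|T|\le1+(m-1)+(k-1)$, a contradiction. So $\mathscr B=\varnothing$.

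For the checking problem, take $\mathbf X=\varnothing$, omit (B6), and apply both arguments to $x^\varnothing$. □

#### 4.2.2 Kernel

**Theorem 4.5.** *For $v_0$ and cap systems,* KERNEL-CHECK *is $\Delta_2^P$-hard.*

*Proof.* Given a satisfiable formula $\Phi(W_1,\dots,W_s)$, it is $\Delta_2^P$-hard to decide the value of $W_s$ in the lexicographically largest satisfying assignment (Krentel, 1988). Let $I^*$ be the corresponding solution, and let $p=[W_s]$.

The players are $U\cup\{z\}$. Put $\hat x_z=0$, $\hat x_{[W_j]}=1/2-2^{-j-2}$, and $\hat x_u=1/2$ for all other vertices. The caps are
$$x_z\le0,\qquad x_u+x_z\le\hat x_u\ \ (u\in U\setminus\{p\}),\qquad x_p+x_{\bar p}+x_z\le\hat x_p+\hat x_{\bar p},$$
$$x_u+x_w\le\hat x_u+\hat x_w+1/(2n)\qquad(uw\in E).$$

The vector $\hat x$ is an imputation. At $\hat x$, coalitions containing $z$ or an edge have excess at most $1/4$. An independent set $I$ has excess $|I|/2-1+\sum_{[W_j]\in I}2^{-j-2}$. Hence $I^*$ alone has the largest excess.

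A transfer in which nobody gains has no falling coalition. In a feasible transfer only $p$ can gain, and then $\bar p$ must lose. If $\bar p\in I^*$, every such transfer makes $I^*$ rise. If $p\in I^*$, the transfer with $d_p=1$ and $d_{\bar p}=-1$ is feasible and makes $I^*$ fall. By Lemma 3.3, $\hat x\in\mathscr K$ if and only if $\bar p\in I^*$. □

With general constraints, the slope of a transfer can encode a truth assignment.

**Theorem 4.6.** *For $v_0$,* KERNEL-CHECK *is $\Pi_2^P$-hard without integer variables, and $\Pi_3^P$-hard in general.*

*Proof.* Let $\Phi(\mathbf X,\mathbf Y)$ be a circuit and let $\Gamma(\mathbf X,\mathbf Y,\mathbf Z)$ be a CNF formula. Call a solution for $\Phi$, with assignment $(\alpha,\beta)$, *good* if $\Gamma(\alpha,\beta,\cdot)$ is unsatisfiable. Deciding whether every $\alpha$ has a good solution is $\Pi_2^P$-hard when $\Gamma$ is identically false, and $\Pi_3^P$-hard when $\Phi$ is identically true.

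We may assume that some good solution exists. To ensure this, add a variable $W$ to $\mathbf X$, and use $\neg W\vee\Phi$ in the first case and $W\wedge\Gamma$ in the second. Write $\mathbf X=(X_0,\dots,X_{\ell-1})$, identify $\alpha$ with $\sum_j2^j\alpha_j$, and put $L=2^\ell-1$.

The players are $U\cup\{o,1,2,z\}$. Put $c=2n$, and use the worth function $2(c+3)v_0$. Let $\hat x$ pay $1$ to players 1 and 2, and $0$ to the others. Abbreviate
$$g=x_1-x_o-1,\qquad h=1+x_o-x_2 .$$
Introduce a real auxiliary variable $w_r$ for each $\mathbf X$-literal $r$, and 0/1 auxiliary variables $\mu$ and $\xi_W$ for $W\in\mathbf X\cup\mathbf Y\cup\mathbf Z$. For a literal $r$, let $\xi(r)$ be $\xi_W$ or $1-\xi_W$ according to its sign. Impose:

- (K1) $x_z\le0$, $\ x_u+x_z\le0$ for $u\in U\cup\{o\}$, $\ x_z\le x_1-1$, and $x_z\le L(1-x_2)-(x_1-1)$;
- (K2) $x_u\le c+1$ for $u\in U\cup\{o\}$, $\ x_1,x_2\le c+3$, and $x_u+x_{u'}\le0$ for $uu'\in E$;
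- (K3) $w_r\le h$ and $w_r\le x_o-x_r$ for each $\mathbf X$-literal $r$;
- (K4) $x_o-c\le\sum_j2^jw_{[\neg X_j]}+\frac23h-g+2\mu$ and $x_o-c\le\sum_j2^jw_{[X_j]}-(L-\frac23)h+g+2\mu$;
- (K5) $\sum_{r\in C}\xi(r)\ge\mu$ for each clause $C$ of $\Gamma$, and $x_r\le(c+1)(\xi(r)+1-\mu)$ for each $\mathbf X$- or $\mathbf Y$-literal $r$.

When $\Gamma$ is identically false, set $\mu=0$ and omit (K5), so that no integer variable remains. By (K2), budgets are redundant for coalitions with at least two members.

Taking $\mu=w_r=0$ shows that $\hat x\in V(N)$, and $\hat x$ is an imputation. By (K1), individually rational vectors of $V(N)$ pay $0$ to everyone except players 1 and 2. The non-zero feasible transfers are exactly those with
$$d_1=A,\qquad d_2=-H,\qquad H>0,\qquad 0\le A\le LH .$$

Call $I\cup\{o,1,2\}$ a *top coalition* if $I$ is a solution. Fix one, with assignment $(\alpha,\beta)$, and take $A,H$ small. Add $\tau>0$ to the payoff of each of its members at $\hat x+d$. Then $g=A$ and $h=H$, and $x_o=x_r=\tau$ for $r\in I$. The outside players may be given very negative payoffs. So the largest admissible $w_r$ is $0$ for $r\in I$ and $H$ for $r\notin I$. The two sums in (K4) become $\alpha H$ and $(L-\alpha)H$, and (K4) reduces to
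$$\tau\le c+\tfrac23H-|A-\alpha H|+2\mu .$$

By (K5), $\mu=1$ is possible exactly when $I$ is not good. In that case (K2) determines the excess, which is the constant $(k+3)(c+1)$. If $I$ is good, the excess is
$$(k+3)\big(c+\tfrac23H-|A-\alpha H|\big).$$
At $\hat x$, every other coalition contains $z$, contains an edge, or has at most $k+2$ members. Its excess is at most $(k+2)(c+2)<(k+3)c$.

Suppose that every $\alpha$ has a good solution. For any feasible $d\neq0$, choose the integer $\alpha$ nearest to $A/H$. The corresponding top coalition rises, and all coalitions with larger excess are steady. So $\hat x\in\mathscr K$ by Lemma 3.3.

Suppose that $\alpha^*$ has no good solution, and take $A=\alpha^*H$. All top coalitions of good solutions fall, and the other top coalitions are steady. So $\hat x\notin\mathscr K$. □

#### 4.2.3 Nucleolus

For a circuit $\Phi(\mathbf X,\mathbf Y)$, let $f(\alpha)$ be the number of satisfying extensions of an assignment $\alpha$ to $\mathbf X$. Given $1\le K\le2^{|\mathbf Y|}$, deciding whether $f(\alpha)\ge K$ for some $\alpha$ is $\text{NP}^{\rm PP}$-hard. It includes the problem E-MAJSAT (Littman, Goldsmith, & Mundhenk, 1998).

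**Theorem 4.7.** *For $v_0$ and cap systems,* NUCLEOLUS-CHECK *is $\text{co-NP}^{\rm PP}$-hard.*

*Proof.* Negate $\Phi$, add an unused variable to $\mathbf Y$, and replace $K$ by $2(2^{|\mathbf Y|}-K)+1$, computed with the original $\mathbf Y$. This shows that it is $\text{NP}^{\rm PP}$-hard to decide whether some $f(\alpha)<K$, even when no $f(\alpha)$ equals $K$.

Apply Lemma 4.2 to
$$(W\wedge\Phi)\ \vee\ (\neg W\wedge\mathbf X=0\wedge\mathbf Y<K),$$
where $\mathbf Y$ is read as a binary number. Let $\sigma=[W]$. Exactly $K$ solutions avoid $\sigma$. Let $\Lambda$ consist of $\sigma$, $\bar\sigma$, and the $\mathbf X$-literals.

The players are $U\cup\{o,z\}$. Put $c=2n$, use the worth function $2(c+1)v_0$, and impose
$$x_z\le0,\qquad x_o\le c-\tfrac12,\qquad x_u\le c\ \ (u\in U),\qquad x_u+x_w\le1\ \ (uw\in E),$$
$$x_u+x_z\le0\ \ (u\in(U\cup\{o\})\setminus\Lambda),\qquad x_\sigma+x_u+x_z\le1\ \ (u\in\Lambda\setminus\{\sigma\}).$$

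Every imputation $y$ is zero outside $\Lambda$ and lies in $[0,1]^N$. By Lemma 3.1, for each solution $I$,
$$e(I\cup\{o\},y)=(k+1)\Big(c-\max\big\{\tfrac12,\ \max_{u\in I}y_u\big\}\Big)\ \ge\ (k+1)(c-1). \tag{1}$$
Any other coalition contains $z$, contains an edge, or has at most $k$ members. Its excess is then at most $0$, $n/2$, or $kc$, respectively, and so is below $(k+1)(c-1)$.

Thus $\theta(y)$ begins with the values (1). Let $\nu(y)$ count the solutions in which nobody receives more than $1/2$. This is the multiplicity in $\theta(y)$ of the largest possible value $(k+1)(c-\frac12)$. Hence $\nu(y)<\nu(y')$ implies $\theta(y)\prec\theta(y')$.

Let $\hat x$ pay $1$ to $\sigma$ and $0$ to everyone else. It is an imputation, and $\nu(\hat x)=K$.

If some $f(\alpha)<K$, pay $1$ to the members of $D(\alpha)\cup\{\bar\sigma\}$ and $0$ to the others. This is an imputation with $\nu=f(\alpha)<K$, so $\hat x\notin\mathscr N$.

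Now suppose that all $f(\alpha)>K$, and let $y\ne\hat x$ be an imputation. There are two cases.

- If $y_\sigma\le1/2$, choose $\alpha$ such that $D(\alpha)$ contains all $\mathbf X$-literals receiving more than $1/2$. This is possible because complementary literals are adjacent. The solutions that contain $\sigma$ and avoid $D(\alpha)$ give $\nu(y)\ge f(\alpha)>K$.
- If $y_\sigma>1/2$, all other players receive less than $1/2$, so $\nu(y)=K$. The solutions containing $\sigma$, of which there is at least one, give the value $(k+1)(c-y_\sigma)$ in (1). Moreover $y_\sigma<1$, since $y_\sigma=1$ forces $y=\hat x$.

In both cases $\theta(\hat x)\prec\theta(y)$. Hence $\mathscr N=\{\hat x\}$. □

The proof also shows that computing any one point of the nucleolus is $\text{NP}^{\rm PP}$-hard.

#### 4.2.4 Shapley Value

Here the assignment $\alpha$ is encoded in the weight vector $\lambda$.

**Theorem 4.8.** *For $v_0$,* SHAPLEY-CHECK *is $\text{NP}^{\rm PP}$-hard without integer variables.*

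*Proof.* Given a list $\mathcal A$ of vectors in $\mathbb Q^N$, put $\hat x_i=-\sum_{a\in\mathcal A}|a_i|$ and impose
$$x=\hat x+\sum_{a\in\mathcal A}t_aa,\qquad 0\le t_a\le1,$$
with real auxiliary variables $t_a$. All payoffs are non-positive, so budgets are redundant. Thus $\hat x\in V(N)$, and $v_\lambda(S)=\sum_{i\in S}\lambda_i\hat x_i+w_\lambda(S)$, where
$$w_\lambda(S)=\sum_{a\in\mathcal A}\max\Big\{0,\sum_{i\in S}a_i\lambda_i\Big\}.$$
Hence $\hat x$ is a Shapley NTU value if and only if $\varphi(w_\lambda)=0$ for some $\lambda>0$. Since $\sum_i\varphi_i(w_\lambda)=w_\lambda(N)$, such a $\lambda$ satisfies
$$a\cdot\lambda\le0\qquad\text{for all }a\in\mathcal A. \tag{2}$$

Write $\mathbf e_i$ for the unit vectors. For distinct players $i,j,h$ and positive coefficients, two kinds of vectors contribute to $\varphi(w_\lambda)$ as follows. Players outside the support of a vector receive nothing from it.

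- (S1) If $\lambda_i\le b\lambda_j$, the vector $\mathbf e_i-b\mathbf e_j$ contributes $\lambda_i/2$ to $i$ and $-\lambda_i/2$ to $j$. Indeed, its game has worth $\lambda_i$ when $i\in S$ and $j\notin S$, and worth $0$ otherwise.
- (S2) If $b_1\lambda_i\le b_3\lambda_h$, the vector $b_1\mathbf e_i-b_2\mathbf e_j-b_3\mathbf e_h$ contributes $-\min\{b_1\lambda_i,b_2\lambda_j\}/6$ to $j$, and the opposite amount to $i$ and $h$ together. Indeed, $j$ has a non-zero marginal contribution only in the relative order $i,j,h$.

*The counting vector.* We reduce from the question whether some $f(\alpha)\ge K$, with $\mathbf X=(X_1,\dots,X_\ell)$. The players are $U\cup\{o,z,z'\}$, together with $p_j,q_j$ for $1\le j\le\ell$. Let $\lambda^\alpha$ equal $1+\alpha_j$ at $p_j$ and $q_j$, and $1$ elsewhere.

Define an integer vector $b$ in base $|U|+6$, with one digit for each block and one for each $X_j$.

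- In the digit of a block, its members have $1$.
- In the digit of $X_j$, the players $p_j$ and $[X_j]$ have $1$, and $[\neg X_j]$ has $2$.

All other digits of these players are zero, and $b_o=b_{q_j}=0$. Let $-b_z$ have $1$ in every block digit and $3$ in every other digit. Let $-b_{z'}$ be ten times the sum of the positive entries of $b$.

Let $N'$ be the support of $b$, with $n'=|N'|$, and put $t_\alpha(S)=\sum_{i\in S}b_i\lambda_i^\alpha$. The positive terms add without carries. So $t_\alpha(S)=0$ exactly when $S\cap N'$ is empty, or consists of $z$, all the $p_j$, and a solution extending $\alpha$. Sets of the latter kind have size $s=k+\ell+1$. The predecessors of $o$ in a random order therefore have $t_\alpha=0$ with probability
$$\pi(\alpha)=\frac1{n'+1}+\gamma f(\alpha),\qquad\text{where }\gamma=\frac{s!\,(n'-s)!}{(n'+1)!}.$$
For an integer $t$, the quantity $\max\{0,t+\frac12\}+\max\{0,t-\frac12\}-2\max\{0,t\}$ is $\frac12$ if $t=0$, and $0$ otherwise. Hence, at $\lambda^\alpha$, the two vectors $b\pm\frac12\mathbf e_o$ together contribute $\pi(\alpha)/2$ to $o$. Put $\pi^*=1/(n'+1)+\gamma(K-\frac12)$.

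*The list.* Let $R=U\cup\{o,z'\}$, and let $\eta>0$ be small. The list $\mathcal A$ contains:

1. $\mathbf e_i-2\mathbf e_{i'}$ and $\mathbf e_{i'}-2\mathbf e_i$, for each pair $(i,i')$ of the form $(i,z)$ with $i\in R$, or of the form $(p_j,q_j)$;
2. $12\eta(\mathbf e_{p_j}-\frac32\mathbf e_z-2\mathbf e_{q_j})$, $\ 6\eta(3\mathbf e_z-\mathbf e_{p_j}-6\mathbf e_{z'})$, and $2\eta(\mathbf e_z-2\mathbf e_{p_j})$, for each $j$;
3. $\eta^2(b+\frac12\mathbf e_o)$ and $\eta^2(b-\frac12\mathbf e_o)$;
4. $\eta^3(\mathbf e_{p_j}-3\mathbf e_z)$ for each $j$, and the vector $a^*=\eta^3(\mathbf e_o-(1-\eta^2\pi^*)\mathbf e_z)$.

By homogeneity we normalize $\lambda_z=1$. Call $\lambda$ *regular* if the numbers $\lambda_i$ ($i\in R$) and $\lambda_{q_j}/\lambda_{p_j}$ lie in $[\frac12,2]$, and all $\lambda_{p_j}$ lie in $[\frac12,3]$. Condition (2) implies regularity. Conversely, a regular $\lambda$ satisfies (2) for every vector except possibly $a^*$.

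In the estimates below, the $O$-constants are independent of $\eta$ and at most $2^{\mathrm{poly}(|\Phi|)}$, for a fixed polynomial. So a sufficiently small $\eta$ can be written down in polynomial time. For regular $\lambda$, (S1) and (S2) give
$$\varphi_i(w_\lambda)=\tfrac12(\lambda_i-1)+O(\eta)\quad(i\in R),\qquad \varphi_{q_j}(w_\lambda)=\tfrac12(\lambda_{q_j}-\lambda_{p_j})+O(\eta), \tag{3}$$
$$\varphi_{p_j}(w_\lambda)+\varphi_{q_j}(w_\lambda)=\eta F(\lambda_{p_j})+O(\eta^2), \tag{4}$$
where
$$F(t)=2\min\{t,\tfrac32\}-t-1=\tfrac12-|t-\tfrac32|.$$
Note that $|F(t)|$ is the distance from $t$ to $\{1,2\}$.

Suppose that $\lambda$ is regular and $\varphi_i(w_\lambda)=0$ for all $i\ne z$. By (3) and (4), $\lambda=\lambda^\alpha+O(\eta)$ for some $\alpha$. The vectors in item 2 do not involve $o$. The contribution of item 3 is Lipschitz in $\lambda$, with constant $O(\eta^2)$. Therefore
$$0=\varphi_o(w_\lambda)=\tfrac12(\lambda_o-1)+\tfrac12\eta^2\pi(\alpha)+O(\eta^3).$$
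Since $|\pi(\alpha)-\pi^*|\ge\gamma/2$, for small $\eta$ we obtain
$$a^*\cdot\lambda\le0\iff\pi(\alpha)>\pi^*\iff f(\alpha)\ge K. \tag{5}$$

(⇒) If $\varphi(w_\lambda)=0$, then (2) holds and $\lambda$ is regular. By (5), some $f(\alpha)\ge K$.

(⇐) Let $f(\alpha)\ge K$. Consider the box in which the coordinates $\lambda_i-1$ ($i\in R$), $\lambda_{q_j}-\lambda_{p_j}$, and $\lambda_{p_j}-1-\alpha_j$ range over $[-\frac14,\frac14]$. All its points are regular. For small $\eta$, each function in (3) and (4) has opposite signs on the corresponding pair of opposite faces.

By the Poincaré–Miranda theorem, these continuous functions have a common zero $\lambda$ in the box. Thus $\varphi_i(w_\lambda)=0$ for all $i\ne z$, and $\lambda=\lambda^\alpha+O(\eta)$ for this same $\alpha$. By (5), all the inequalities (2) hold. Hence $w_\lambda(N)=0$, and so $\varphi_z(w_\lambda)=0$ as well. □

### 4.3 Membership Results

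We use three known facts.

- Recognizing imputations is in $\mathrm D^P$, and in P without integer variables (Greco et al., 2010, Lemma 5.6).
- At rational arguments, $e(S,x)$ and $v_\lambda(S)$ are optimal values of mixed-integer programs. They are computable in $\mathrm{FP}^{\rm NP}$, and in polynomial time without integer variables.
- $\mathrm{PP}^{\rm PH}\subseteq\mathrm P^{\rm PP}$ (Toda, 1991). In particular, a sum of exponentially many integers, each computable in $\mathrm{FP}^{\rm NP}$, is computable in $\mathrm{FP}^{\rm PP}$.

**Theorem 4.9.** KERNEL-CHECK *is in $\Pi_3^P$. It is in $\Pi_2^P$ without integer variables, and in $\Delta_2^P$ for cap systems.*

*Proof.* First test whether $x$ is an imputation. By Lemma 3.2, the individually rational vectors of $V(N)$ form a short set. So do the sets $\{y\in B\mid e(S,y)<e(S,x)\}$ and $\{y\in B\mid e(S,y)>e(S,x)\}$.

In their descriptions, replace each inequality $a\cdot y\le b$ by *true*, *false*, or $a\cdot d\le0$, according as $a\cdot x<b$, $a\cdot x>b$, or $a\cdot x=b$. The result describes the directions $d$ for which $x+\lambda d$ lies in the set for all small $\lambda>0$. Thus the transfers satisfying Lemma 3.3 form a short set, and if one exists then a short one does. For a short $d$, every inequality involved has constant truth value at $x+\lambda d$ for $0<\lambda\le2^{-p}$, where $p$ is a fixed polynomial.

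To certify $x\notin\mathscr K$, guess $d$ and $S$, and put $y=x+2^{-p}d$. Verify that $y$ is an individually rational member of $V(N)$ and that $e(S,y)<e(S,x)$. Then verify that no $T$ has both $e(T,x)\ge e(S,x)$ and $e(T,y)>e(T,x)$. The last test is in $\Pi_2^P$, and in co-NP without integer variables. This proves the first two bounds.

For cap systems, excesses are non-increasing in $x$. So a justified transfer $d$ from $j$ to $i$ has $d_i>0$, and any feasible transfer $d'\ge d$ also decreases $\theta$ for small $\lambda$. Consider the inequalities that are tight at $x$, among the caps and the budget of $N$.

If none of them involves $i$, take $d'=d_i\mathbf e_i$. Otherwise, each one that involves $i$ also involves $j$, and $d_i\le-d_j$. In this case take $d'=d_i(\mathbf e_i-\mathbf e_j)$. Both choices are feasible.

It therefore suffices to test the directions $\mathbf e_i$ and $\mathbf e_i-\mathbf e_j$. For each feasible one, binary search with an NP oracle finds the largest excess of a falling coalition and of a rising coalition. Lemma 3.3 then decides the question. □

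**Theorem 4.10.** NUCLEOLUS-CHECK *is in $\text{co-NP}^{\rm PP}$.*

*Proof.* Test whether $x$ is an imputation. Whether $\theta(y)\prec\theta(x)$ holds is determined by the comparisons among the numbers $e(S,y)$ and $e(T,x)$. By Lemma 3.2, the imputations $y$ with this property form a short set. So if $x\notin\mathscr N$, there is a short such $y$.

Let $m_x(u)$ be the number of coalitions with excess $u$ at $x$. Then $\theta(y)\prec\theta(x)$ if and only if some finite excess $t$ at $x$ satisfies
$$m_y(t)<m_x(t)\qquad\text{and}\qquad\sum_{u>t}\big(m_x(u)-m_y(u)\big)^2=0 .$$
The sum equals $C_{xx}+C_{yy}-2C_{xy}$, where $C_{xy}$ counts the pairs $(S,T)$ with $e(S,x)=e(T,y)>t$, and $C_{xx},C_{yy}$ are defined likewise. All these counts are computable in $\mathrm{FP}^{\rm PP}$. Guessing $y$ and $t$, and checking that $y$ is an imputation, places the complement in $\text{NP}^{\rm PP}$. □

The Shapley value of $v_\lambda$ is a sum of exponentially many fractions, and may need exponentially many bits. We compute signs of such sums by the classical method of fingerprinting long integers modulo a random prime (Schönhage, 1979).

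**Lemma 4.11.** *The sign of a sum of exponentially many rationals, each computable in $\mathrm{FP}^{\rm NP}$, can be found in bounded-error polynomial time with a PP oracle.*

*Proof.* By padding, write the sum as $\Sigma=\sum_{\omega\in\{0,1\}^m}a_\omega/b_\omega$, with $m$ large, $|a_\omega|\le2^m$, and $1\le b_\omega\le2^m$. Then $|\Sigma|\le2^{2m}$, and either $\Sigma=0$ or $|\Sigma|\ge2^{-m2^m}$. For integers $t$ with $-2m\le t\le L=m2^m+m+3$, put
$$A_t=\sum_\omega\lfloor2^ta_\omega/b_\omega\rfloor,\qquad\text{so that}\qquad|A_t-2^t\Sigma|\le2^m .$$

Call $t$ *small* if $|A_t|\le2^{m+1}$. Then $-2m$ is small, and $L$ is small if and only if $\Sigma=0$. If $\Sigma\ne0$, binary search finds a small $t$ such that $t+1$ is not small; this does not require monotonicity. For this $t$ we have $2^{m+1}<|A_{t+1}|\le7\cdot2^m$, and $A_{t+1}$ has the sign of $\Sigma$.

Choose a random prime $q$ with $6m$ bits. For $t\ge0$,
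$$\lfloor2^ta/b\rfloor\equiv\lfloor(2^ta\bmod bq)/b\rfloor\pmod q .$$
The right side is computable by repeated squaring, and negative $t$ can be handled directly. So $A_t\bmod q$ is computable in $\mathrm{FP}^{\rm PP}$.

Test smallness on the residue of least absolute value. An error requires $q$ to divide a non-zero number $A_t-c$ with $|c|\le2^{m+1}$. Over all $t$ and $c$, these numbers have $O(m^22^{3m})$ prime factors, whereas there are at least $2^{5m}$ primes to choose from. So all tests are correct with probability $1-O(2^{-m})$. The final number $A_{t+1}$ is determined by its residue. □

**Theorem 4.12.** SHAPLEY-CHECK *is in $\mathrm{MA}^{\rm PP}$.*

*Proof.* Test whether $x\in V(N)$, and suppose that $\lambda^*$ witnesses that $x$ is a value. For each $S$, choose among the generating points of Lemma 3.2(2) one that is optimal for $\lambda^*$. The vectors $\lambda\ge0$ for which all the chosen points remain optimal form a pointed cone defined by short inequalities. Hence $\lambda^*$ is a positive combination of $m\le n$ short vectors $\lambda^1,\dots,\lambda^m$ of this cone.

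The certificate begins with these non-negative vectors. Put $\bar\lambda=\sum_j\lambda^j$. Verify that $\bar\lambda>0$ and that, for every $S$, all $v_{\lambda^j}(S)$ are finite and
$$v_{\bar\lambda}(S)=\sum_jv_{\lambda^j}(S).$$
This test is in $\Pi_2^P\subseteq\mathrm P^{\rm PP}$. It guarantees that a maximizer for $\bar\lambda$ is a maximizer for every $\lambda^j$. So $v_\lambda$ is linear in $\lambda$ on the cone that these vectors generate.

Let $G$ be the $n\times m$ matrix with entries $G_{ij}=\varphi_i(v_{\lambda^j})-\lambda_i^jx_i$. It remains to certify that $G\mu=0$ for some strictly positive $\mu$, since $\sum_j\mu_j\lambda^j$ is then a witness. Such a $\mu$ exists if and only if each index $j$ lies in the support $J$ of an extreme ray of the cone $\{\mu\ge0\mid G\mu=0\}$. For such a ray, the column submatrix $G_J$ has rank $|J|-1$.

For each $j$, the certificate gives a set $J\ni j$ and $|J|-1$ rows of $G_J$. Verify that the signed maximal minors of these rows are non-zero and have the same sign; for $|J|=1$ the only such minor is $1$. Verify also that adding any further row gives determinant zero. These conditions say that the minors form, up to sign, a positive vector annihilated by $G_J$. Every extreme ray has a certificate of this form.

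Each entry of $G$ is a sum of exponentially many rationals computable in $\mathrm{FP}^{\rm NP}$. By the Leibniz formula, so is every minor. Lemma 4.11 supplies the polynomially many signs required. □

This completes the proof of Theorem 4.1.

## 5. Discussion and Conclusion

The complexity of the core and the bargaining set of constrained games does not depend on having a complicated worth function. One symmetric convex function already attains every bound.

The other three concepts behave differently from each other. The kernel compares an imputation only with nearby vectors, and Lemma 3.3 shows that no counting is needed for this. The nucleolus compares distant imputations, so the multiplicities of the excesses matter, even for caps. For the Shapley NTU value, a count is combined with a choice among exponentially many weight vectors.

Three limitations remain. First, the upper bound for SHAPLEY-CHECK uses randomness, and we do not know whether the problem lies in $\text{NP}^{\rm PP}$ itself. A deterministic version of Lemma 4.11 would suffice. Second, our results on the kernel and the nucleolus concern the excess function of Section 2, and other excess functions may behave differently. Third, we have classified membership, and not non-emptiness, for the three new concepts. For cap systems, the kernel and the nucleolus are non-empty whenever an imputation exists (Kalai, 1975). Their non-emptiness for general constraints, and the existence of Shapley NTU values, are left open.
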